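\documentclass{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\parindent0 in
\parskip 1 em
\title[A counterexample to the refined tadpole conjecture]{On Flux Vacua of the Sextic Calabi-Yau Fourfold: a Counterexample to the Refined Tadpole Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth polarized Calabi-Yau fourfold. A \emph{flux} on $X$ is a primitive class $G\in H^4(X,\mathbb Q)$ such that $G+\frac12c_2(X)$ is integral. Its \emph{charge} is $Q(G)=\frac12G\cdot G$. A \emph{vacuum} of $G$ is a complex structure at which $G^{3,1}=0$. This is a system of $h^{3,1}$ equations on a deformation space of dimension $h^{3,1}$. The vacuum is called \emph{nondegenerate} if it is a transversal solution. String theory admits only those fluxes which satisfy the \emph{tadpole bound}
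\begin{equation}\label{tad}
Q(G)\leq\chi(X)/24.
\end{equation}

The asymptotic formulas for the number of vacua of large charge contain an integral of the Weil-Petersson curvature over the moduli space~\cite{AD,DSZ}. For this reason Douglas and Lu~\cite{DL,LD} proved that such integrals are finite. But the right side of~\eqref{tad} is a fixed number, roughly $h^{3,1}/4$ when $h^{3,1}$ dominates the other Hodge numbers. An asymptotic formula does not tell us whether there is even one nondegenerate vacuum in this range. The refined tadpole conjecture of Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust~\cite{BBGL,BBGL2} predicts that there is none. It says that on a smooth fourfold with many moduli, a flux which fixes all the moduli satisfies
\begin{equation}\label{conj}
Q(G)>\tfrac13\,h^{3,1}(X).
\end{equation}
The sextic in $CP^5$, with $h^{3,1}=426$ and $\chi/24=108.75$, is one of the examples on which the conjecture was based.

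In Theorem~\ref{main2} we show that the conjecture fails for the sextic. We construct a nondegenerate vacuum with
\[
Q(G)=71.75<0.17\,h^{3,1}.
\]
Thus all $426$ moduli of a smooth sextic can be made massive well inside the tadpole bound.

The example is easy to write down. From Section 3 on, $X$ is the zero set in $CP^5$ of
\begin{equation}\label{F}
F=x_0^5x_1+x_1^5x_2+x_2^5x_3+x_3^5x_0+x_4^6+x_5^6.
\end{equation}
Let $L\subset X$ be the fixed locus of the antiholomorphic involution
\[
[x_0:\cdots:x_5]\mapsto[\bar x_2:\bar x_3:\bar x_0:\bar x_1:\bar x_5:\bar x_4],
\]
and let $S^\pm=\{x_0=x_2=0,\ x_4^3=\pm\sqrt{-1}\,x_5^3\}$. For a suitable choice of sign, the flux is
\[
G=[L]\pm\tfrac12([S^+]-[S^-]).
\]

Section 2 describes the physical problem and the earlier work on it. In Section 3 we compute the Weil-Petersson metric at $X$. The results are stated in Section 4. Section 5 is devoted to the real locus $L$, and the proofs are completed in Section 6.

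\section{Physics background}

In M-theory on a Calabi-Yau fourfold, a flux induces the superpotential $W=G\cdot\Omega$, where $\Omega$ is the holomorphic volume form~\cite{GVW}. The potential energy of the complex structure moduli is proportional to $\|G^{3,1}\|^2$. The vacua are its zeros, and a vacuum is nondegenerate exactly when all the complex structure moduli are massive. The shift by $c_2/2$ is Witten's quantization law~\cite{W}. The difference $\chi/24-Q(G)$ is the number of M2-branes~\cite{SVW}, which explains~\eqref{tad}.

Bakker, Grimm, Schnell and Tsimerman~\cite{BGST} proved that in a given family the vacua of bounded charge form finitely many components. The tadpole conjecture concerns the opposite question of existence. If it held, none of the vacua in the well-known estimates of the size of the landscape would be both smooth and free of massless moduli.

There is substantial evidence for it near the boundary of the moduli space~\cite{GGHHP}. For the sextic, Braun and Valandro~\cite{BV} built fluxes from planes on the Fermat hypersurface, and the charge recorded for their example in~\cite[Table 1.1]{BBGL} is $775/4$. A wider study of Hodge classes on the Fermat sextic~\cite{BFLV} found no flux which fixes all moduli and satisfies~\eqref{tad}.

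Two lines of work point in the other direction. In Landau-Ginzburg models which have no Calabi-Yau target, all moduli can be made massive, and the constant $1/3$ is violated~\cite{RSW,BBGMSY}. The work closest to ours is that of L\"ust and Wiesner~\cite{LW}. They use symmetric fluxes with $W\neq0$, following~\cite{GKTT}, and argue that a flux of small charge fixes at least $4932$ of the $7756$ real moduli of a certain fourfold. They distinguish a strong form of the conjecture, about partial stabilization, from a weak form, about the stabilization of all moduli. Their example concerns the strong form. We also use a symmetric point with $W\neq0$, but we treat the weak form, which is the one proposed in~\cite{BBGL}. The new ingredient is the use of a special Lagrangian real locus as the main part of the flux.

\section{Weil-Petersson geometry of the sextic}

Let $M_0,\cdots,M_5$ be the monomials of $F$ in the order of~\eqref{F}, and let $R$ be the Jacobian ring. Indices $0,\cdots,3$ are read modulo $4$. In $R$ we have
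\begin{equation}\label{rel}
x_i^5=-5x_{i+1}^4x_{i+2},\quad x_i^5x_{i+1}=0\quad(0\leq i\leq3),\qquad x_4^5=x_5^5=0.
\end{equation}
These equations have no common zero other than the origin, so $X$ is smooth. The monomials $x^b$ with $0\leq b_i\leq4$ form a basis of $R$ (cf.~\cite{K}), and we call them \emph{basic}.

Let $\Omega_0$ be the contraction of $dx_0\wedge\cdots\wedge dx_5$ with the Euler field. For $P$ homogeneous of degree $6k$, put
\[
\omega_P={\rm Res}\,\frac{k!\,P\,\Omega_0}{F^{k+1}}\in H^4(X,\C)_{\rm prim}.
\]
We write $\omega_b$ when $P=x^b$, and $\Omega$ when $P=1$. We use the following result of~\cite{G,CG}.

\begin{theorem}[Griffiths, Carlson-Griffiths]\label{CG}
The class $\omega_P$ lies in the step $F^{4-k}$ of the Hodge filtration, and its $(4-k,k)$ part gives an isomorphism $R_{6k}\cong H^{4-k,k}_{\rm prim}$. Under these isomorphisms, the cup product of $P\in R_{6k}$ and $P'\in R_{24-6k}$ is $\pm c$ times the coefficient of $(x_0\cdots x_5)^4$ in $PP'\in R_{24}$. Here $c\neq0$ is independent of $k$, and the sign depends only on $k$.
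\end{theorem}

Define $q=q(b)\in\mathbb Q^6$ by the formal identity $\prod x_i^{b_i+1}=\prod M_i^{q_i}$. Then $q_i=(b_i+1)/6$ for $i=4,5$. For $i\leq3$ we have $b_i+1=5q_i+q_{i-1}$, that is,
\begin{equation}\label{q}
624\,q_i=104+125b_i-25b_{i-1}+5b_{i-2}-b_{i-3}.
\end{equation}
Suppose that $x^b$ is basic. Then $0\leq q_i\leq1$ by~\eqref{q}. The values $0$ and $1$ occur only if $(b_0,\cdots,b_3)$ is $(4,0,4,0)$ or $(0,4,0,4)$. In these cases we call $x^b$ \emph{broad}, and otherwise \emph{narrow}. All basic monomials of degree $6$ are narrow.

The group of diagonal matrices fixing all the $M_i$ acts on $\omega_b$ through the character $q(b)$ mod $\Z^6$. So the character of a narrow monomial occurs once in $H^4_{\rm prim}$. The character of a broad monomial occurs twice, both times in the same degree. It follows that $\omega_b$ is of pure type $(4-k,k)$ for every basic $x^b$ of degree $6k$.

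Let $\gamma(s)=\Gamma(s)/\Gamma(1-s)$, and write $\gamma_1=\gamma(1/6)$. Formulas of the following kind are known (cf.~\cite{AB}).

\begin{prop}\label{norm}
If $x^b$ is narrow of degree $6k$, then the Hodge norm of $\omega_b$ is given by
\[
\|\omega_b\|^2/\|\Omega\|^2=\gamma_1^{-6}\prod_{i=0}^5\gamma(q_i(b)).
\]
\end{prop}

{\bf Proof.} Let $b_i^*=4-b_i$, so that $q_i(b^*)=1-q_i(b)$. Comparing characters, we get $\overline{\omega_b}=\kappa\,\omega_{b^*}$ for some $\kappa$. By Theorem~\ref{CG}, $\|\omega_b\|^2=|c\kappa|$.

The space $\{u\in(\C^*)^6\mid\sum u_i=1\}$ contains the Pochhammer cycle~\cite[\S6]{B}. On this cycle the $\log u_i$ are single-valued, and the integral of $\prod u_i^{q_i-1}du_1\wedge\cdots\wedge du_5$ has absolute value
\[
\prod|1-e^{2\pi\sqrt{-1}q_i}|\,\Gamma(q_i)\Big/\Gamma\Big(\sum q_i\Big).
\]
Setting $u_i=M_i$, we lift the cycle to $\{F=1\}$ and project it to $CP^5\backslash X$. Since $\sum q_i=k+1$, the corresponding period of $\omega_b$ has absolute value $C\prod|1-e^{2\pi\sqrt{-1}q_i}|\Gamma(q_i)$, with $C>0$ independent of $b$. Dividing by the same expression for $b^*$ gives $|\kappa|=\prod\gamma(q_i)$. \qed

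The universal deformation of $X$ is given by $F-\sum t_bx^b$, where $x^b$ runs over the $426$ basic monomials of degree $6$. At $t=0$ we have $\pa_b\Omega=\omega_b$ and $\pa_b\pa_{b'}\Omega=\omega_{b+b'}$. So the Weil-Petersson metric is diagonal at $X$, with entries $g_b=\|\omega_b\|^2/\|\Omega\|^2$.

\begin{prop}\label{crit}
Suppose that $G$ is real and $G^{3,1}=0$ at $X$. This vacuum is nondegenerate if and only if the real linear system
\begin{equation}\label{lin}
\sum_{b'}\big(G\cdot\omega_{b+b'}^{2,2}\big)\,t_{b'}+(G\cdot\Omega)\,g_b\,\bar t_b=0
\end{equation}
has only the zero solution.
\end{prop}

{\bf Proof.} The classes $\nabla_b\Omega=\pa_b\Omega-(\pa_b\log\|\Omega\|^2)\Omega$ form a frame of $H^{3,1}$, so the vacuum equations are $G\cdot\nabla_b\Omega=0$. At $t=0$, the derivative $\bar\pa_{b'}\nabla_b\Omega$ is $g_b\Omega$ if $b'=b$ and is zero otherwise. The derivative $\pa_{b'}\nabla_b\Omega$ is $\omega_{b+b'}$ minus its $(4,0)$ part, and the $(3,1)$ part pairs to zero with $G$. Thus~\eqref{lin} is the linearization of the equations. \qed

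\section{The main results}

Let $h$ be the hyperplane class. Recall that $h^4=6$, $c_2(X)=15h^2$ and $\chi(X)=2610$. A constant multiple of $\Omega$ restricts to a real volume form on $L$. We use it to orient $L$, and we denote the dual cohomology class by $L$ as well. Since $[S^+]+[S^-]=h^2$, we have
\[
A:=\tfrac12([S^+]-[S^-])=[S^+]-\tfrac12h^2.
\]

\begin{theorem}\label{main1}
The classes $L$ and $A$ are primitive and have no $(3,1)$ part. After interchanging $S^+$ and $S^-$ if necessary, we have
\[
L\cdot L=136,\qquad L\cdot A=15,\qquad A\cdot A=75/2.
\]
\end{theorem}

\begin{theorem}\label{main2}
The class $G=L-A$ is a flux, and the smooth sextic $X$ is a nondegenerate vacuum of $G$. Its charge is
\[
Q(G)=\frac{287}4=\frac{\chi(X)}{24}-37.
\]
In particular, $G$ makes all $426$ complex structure moduli massive, satisfies the tadpole bound~\eqref{tad}, and violates~\eqref{conj}.
\end{theorem}

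\begin{remark}
Theorem~\ref{main2} disproves the refined conjecture in its M-theory form, for a number of moduli which~\cite{BBGL} treats as large. It does not settle three narrower versions. The first allows only elliptic fourfolds, as F-theory requires. The second allows only $W=0$, whereas our vacuum has $W\neq0$. The third asks for~\eqref{conj} only beyond an unspecified value of $h^{3,1}$, and no single family can contradict it.
\end{remark}

\section{The real locus}

The fixed vectors of the involution are $x=(u,v,\bar u,\bar v,w,\bar w)$ with $(u,v,w)\in\C^3$. On this real subspace, $F$ becomes
\[
f=2\,{\rm Re}\,(u^5v+v^5\bar u+w^6).
\]
The manifold $\hat L=\{f=0\}\cap S^5$ is a double cover of $L$. The Fubini-Study form vanishes on $L$, so the class $L$ is primitive.

\begin{lemma}\label{euler}
$L\cdot L=136$.
\end{lemma}

{\bf Proof.} The complex structure identifies the normal bundle of $L$ with $TL$, and in dimension $4$ this respects the orientations. Hence $L\cdot L=\chi(L)$. We compute with the compactly supported Euler characteristic $\chi_c$.

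The map $(u,v)\mapsto(u^5v,v^5\bar u)$ is a $26$-fold covering of $(\C^*)^2$. So a nonzero level set of ${\rm Re}\,(u^5v+v^5\bar u)$ is a $26$-fold cover of $\mathbb R^3$ minus two disjoint lines, and has $\chi_c=26$. Since $\chi_c(\C^2)=1$, the zero level has $\chi_c=53$. For ${\rm Re}\,w^6$ the two numbers are $-6$ and $-11$. Therefore
\[
1-\chi(\hat L)=\chi_c(\{f=0\})=53\cdot(-11)-2\cdot26\cdot(-6)=-271,
\]
and $\chi(L)=136$. \qed

Put
\[
U=x_0x_2,\quad V=x_1x_3,\quad T=x_4x_5,\qquad\delta(b)=(b_0-b_2,\,b_1-b_3,\,b_4-b_5).
\]
The monomials with $\delta=0$ are the monomials in $U,V,T$. Let $\Lambda$ be the lattice spanned by $(5,1,0)$, $(-1,5,0)$ and $(0,0,6)$. Every nonzero vector of $\Lambda$ has an entry of absolute value at least $5$.

\begin{prop}\label{per}
We have $L\cdot\Omega\neq0$. Let $x^b$ be basic of degree $6$ or $12$. Then $L\cdot\omega_b=0$ unless the degree is $12$ and $\delta(b)=0$. In that case
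\[
-\gamma_1^3\,\frac{L\cdot\omega_b}{L\cdot\Omega}=
\begin{cases}
\gamma(q_0)\gamma(q_1)\gamma(q_4)&\text{if $x^b$ is narrow},\\
5&\text{if $x^b=U^4T^2$ or $V^4T^2$}.
\end{cases}
\]
\end{prop}

{\bf Proof.} \emph{Step 1: reduction to oscillatory integrals.} Let $P=x^b$ be basic of degree $6k$. We pull $\omega_P$ back to the complexification of $S^5$. The tube over $\hat L$ is the difference of two small deformations of $S^5$, which pass on the two sides of $\{f=0\}$. So, up to a nonzero constant independent of $P$ and $k$, the period $L\cdot\omega_P$ equals
\[
k!\int_{S^5}P\,\big((f+i0)^{-k-1}-(f-i0)^{-k-1}\big)=(-i)^{k+1}\int_{S^5}P\int_{\mathbb R}\tau^ke^{i\tau f}d\tau,
\]
in the sense of distributions. (In this step $i=\sqrt{-1}$.) Setting $|\tau|=r^6$, where $r$ is the radius in $\C^3$, we get
\begin{equation}\label{osc}
L\cdot\omega_P=C\,(-i)^k\big(I_+(P)+(-1)^kI_-(P)\big),\qquad I_\pm(P)=\lim_{a\to\infty}\int_{\C^3}Pe^{\pm if}\Phi_a,
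\end{equation}
with $C\neq0$. Here $\Phi_a=\prod_j\varphi(\xi_j/a)$, where $(\xi_0,\xi_1,\xi_2)=(|u|^2,|v|^2,|w|^2)$ and $\varphi$ is smooth, compactly supported and equal to $1$ near $0$. The passage to the limit is justified by integrating by parts, along $S^5$ near $\hat L$ and in $r$ away from $\hat L$.

The rotations of $u,v,w$ which fix $u^5v$, $v^5\bar u$ and $w^6$ preserve $f$. Hence $I_\pm(P)=0$ unless $\delta(b)\in\Lambda$, that is, unless $\delta(b)=0$.

Suppose that $\delta(b)=0$. Let $K(s)=J_0(2\sqrt s)$, where $J_0$ is the Bessel function, and let
\[
(s_0,s_1,s_2)=(\xi_0^5\xi_1,\ \xi_0\xi_1^5,\ \xi_2^6),\qquad(p_0,p_1,p_2)=(q_0,q_1,q_4).
\]
The average of $e^{\pm if}$ over the three angles is $K(s_0)K(s_1)K(s_2)$, for either sign. Thus
\begin{equation}\label{mel}
I_+(P)=I_-(P)=\frac{\pi^3}{144}\lim_{a\to\infty}\int\Phi_a\prod_{j=0}^2s_j^{p_j}K(s_j)\frac{ds_j}{s_j}.
\end{equation}
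By~\eqref{osc}, this proves the vanishing in degree $6$.

\emph{Step 2: the narrow case.} Let $\theta=s\,d/ds$. The function $K$ is bounded and satisfies
\begin{equation}\label{bes}
sK=-\theta^2K.
\end{equation}
Let $p>0$. Applying~\eqref{bes} repeatedly near infinity, we can write $s^pK$ as a finite sum of $\theta$-derivatives, of order $\geq0$, of functions in $L^1(ds/s)$. So $s^pK\,ds/s$ can be paired with any function whose $\theta$-derivatives are all bounded. The pairing is continuous under bounded pointwise convergence of these derivatives. Its value on the function $1$ is $\gamma(p)$. This is the Mellin transform of $J_0$ for small $p$, and follows by analyticity in general.

In the variables $\log s_j$, the derivatives of $\Phi_a$ are bounded uniformly in $a$, and $\Phi_a=1$ on any given compact set for large $a$. So the limit in~\eqref{mel} is $\prod\gamma(p_j)$ if all $p_j>0$. This covers $P=1$ and the narrow monomials.

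\emph{Step 3: the broad case.} By the symmetry of~\eqref{mel} we may take $P=U^4T^2$, so that $p=(1,0,1/2)$. The $s_2$ factor tends to $\gamma(1/2)=1$. In the remaining double integral we use~\eqref{bes} and integrate by parts once in $s_0$. Since $\xi_0^{24}=s_0^5/s_1$ and $\xi_1^{24}=s_1^5/s_0$, the result is $\int(\theta K)(s_0)\,\psi_a(s_0)\,ds_0/s_0$, where
\[
\psi_a(s_0)=\frac1{24}\int K(s_1)\Big(5(\theta\varphi)(\xi_0/a)\,\varphi(\xi_1/a)-\varphi(\xi_0/a)\,(\theta\varphi)(\xi_1/a)\Big)\frac{ds_1}{s_1}.
\]
For fixed $s_0$, each of the two terms is supported on an interval of bounded length in $\log s_1$. Hence $\psi_a$ and its $\theta$-derivatives are uniformly bounded.

As $a\to\infty$, the first interval moves to $s_1=0$. There $K\to1$ and $\varphi(\xi_1/a)=1$, so the first term tends to $5\int\theta\varphi\,d\xi/\xi=-5$. The second interval moves to $s_1=\infty$, and the second term tends to $0$ by~\eqref{bes} and integration by parts. The convergence is locally uniform in $s_0$. Finally, $K-\varphi\in L^1(ds/s)$, so $\theta K$ defines a pairing as in Step 2, whose value on $1$ is $-1$. The limit in~\eqref{mel} is therefore $5$. \qed

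\section{Proof of the results}

{\bf Proof of Theorem~\ref{main1}.} The statements about $L$ alone are Lemma~\ref{euler} and Proposition~\ref{per}. The class $A$ is algebraic, and $A\cdot h^2=0$.

The cycle $S^++S^-$ consists of six planes. The normal bundle of each has total Chern class $(1+h)^3/(1+6h)$, so each plane has self-intersection $21$. By varying the binary form $x_4^6+x_5^6$ we can permute the planes arbitrarily, so any two of them have the same intersection number. Since their sum is $h^2$, this number is $(1-21)/5=-4$. Hence $[S^+]^2=39$ and $A\cdot A=75/2$.

Let $e_0,e_1,e_2$ be the classes $\omega_P$ for $P=U^2V^2T^2$, $U^4T^2$, $V^4T^2$, multiplied by a common constant so that $L\cdot e_0=1$. By Proposition~\ref{per}, $L\cdot e_1=L\cdot e_2=5$.

Put $\nu=|L\cdot\Omega|^2/\|\Omega\|^2$. There are $17$ narrow monomials of degree $12$ in $U,V,T$. By Propositions~\ref{norm} and~\ref{per}, the component of $L$ along each of them has square Hodge norm $\nu$. So do the components along $\Omega$ and $\bar\Omega$. The line $\C e_0$ is defined over $\mathbb R$, and thus $e_0\cdot e_0=1/\nu$. By~\eqref{rel} we have $U^8=V^8=25U^4V^4$ in $R$. So by Theorem~\ref{CG}, the intersection matrix of $e_1,e_2$ and its inverse are
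\[
\frac1\nu\begin{pmatrix}25&1\\1&25\end{pmatrix},\qquad\frac\nu{624}\begin{pmatrix}25&-1\\-1&25\end{pmatrix}.
\]
Since $L$ is primitive and $L^{3,1}=0$, its self-intersection equals its square Hodge norm. Therefore
\[
136=19\nu+\tfrac{25}{13}\nu,\qquad\text{that is,}\qquad\nu=\tfrac{13}2.
\]

The diagonal group acts on $A$ through the character $x_4^3x_5^3$. Hence $A$ lies in the span of $e_1,e_2$, and it is orthogonal to the classes of all the other basic monomials. The hypersurfaces $F-tU^2T=0$ all contain $S^+$, so $A\cdot\Omega$ vanishes identically along this family. Differentiating twice, we get $A\cdot e_1=0$. Then
\[
\tfrac{75}2=A\cdot A=\tfrac{25\nu}{624}(A\cdot e_2)^2,
\]
so $A\cdot e_2=\pm12$. We label $S^\pm$ so that $A\cdot e_2=12$. Then $L\cdot A=\frac\nu{624}\cdot5\cdot24\cdot12=15$. \qed

\begin{remark}
The number $L\cdot A=L\cdot[S^+]$ must be an integer. This gives an independent check of the values $136$ and $5$ found in Section 5.
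\end{remark}

{\bf Proof of Theorem~\ref{main2}.} The class $G+\frac12c_2=L-[S^+]+8h^2$ is integral. By Theorem~\ref{main1}, $G$ is primitive, $G^{3,1}=0$, and
\[
G\cdot G=136-30+\tfrac{75}2=\tfrac{287}2.
\]
It remains to prove nondegeneracy. We split the system~\eqref{lin} into small explicit blocks and check each block.

\emph{Step 1: the coefficients.} We use the multiplication formulas
\[
\gamma(s)\gamma(s+\tfrac12)=2^{1-4s}\gamma(2s),\qquad\gamma(s)\gamma(s+\tfrac13)\gamma(s+\tfrac23)=3^{1-6s}\gamma(3s).
\]
Let $\rho=2^{1/3}$ and $\lambda=\gamma_1/\gamma(1/3)$. The first formula gives $\gamma_1=\rho\,\gamma(1/3)^2$, so $\lambda^6=2\gamma_1^3$. Define
\[
N_b=\lambda^6g_b,\qquad Z(P)=-\lambda^6\,\frac{G\cdot\omega_P^{2,2}}{G\cdot\Omega}\quad(P\in R_{12}).
\]
By Proposition~\ref{norm}, we have $N_b=n(b)\,\eps_{b_4}\eps_{b_5}$, where
\begin{equation}\label{n}
n(b)=\lambda^{b_0+b_1+b_2+b_3}\,\gamma_1^{-4}\prod_{i=0}^3\gamma(q_i),\qquad(\eps_0,\cdots,\eps_4)=(1,1,\rho,\rho^2,\rho^2).
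\end{equation}

The functional $Z$ vanishes on basic monomials with $\delta\neq0$. Write $Z(m)$ for $Z(U^{m_0}V^{m_1}T^{m_2})$. For narrow monomials, Proposition~\ref{per} gives $Z(m)=2\gamma(q_0)\gamma(q_1)\gamma(q_4)$. Since $G\cdot e_1=5$ and $G\cdot e_2=-7$, we have
\[
Z(4,0,2)=10,\qquad Z(0,4,2)=-14.
\]
All the other values are symmetric in $m_0,m_1$. They are zero if $m_2\geq5$, and otherwise they are as follows:
\[
\begin{array}{c|cccccc}
m&(1,1,4)&(2,0,4)&(2,1,3)&(3,0,3)&(2,2,2)&(3,1,2)\\\hline
Z&\rho^2&2\rho^2&4\rho/\sqrt6&12\rho/\sqrt6&2&2
\end{array}
\]
\[
\begin{array}{c|ccccccc}
m&(3,2,1)&(4,1,1)&(5,0,1)&(3,3,0)&(4,2,0)&(5,1,0)&(6,0,0)\\\hline
Z&3\rho^2/\sqrt6&\rho^2/\sqrt6&25\rho^2/\sqrt6&2\rho&\rho&0&25\rho
\end{array}
\]
Here we used $U^5=25UV^4$ and $U^5V=0$ in $R$. We also used that the numbers $\gamma(\frac1{24})\gamma(\frac{19}{24})$ and $\gamma(\frac7{24})\gamma(\frac{13}{24})$ have product $2\rho\gamma_1$ and ratio $3$, by the multiplication formulas.

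The system~\eqref{lin} now reads $\sum_{b'}Z(x^{b+b'})t_{b'}=N_b\bar t_b$, and its coefficients are real. Let $\sigma$ be the permutation $(02)(13)(45)$ of the variables. It preserves $N$ and $Z$. Define the real symmetric matrix
\[
H_{bb'}=Z(x^{b+\sigma b'})\big/\sqrt{N_bN_{b'}}.
\]
If $t$ is a solution, then the vector $(\sqrt{N_b}\,t_b)$ is fixed by $H^2$. So it is enough to prove that \emph{neither $1$ nor $-1$ is an eigenvalue of $H$}.

\emph{Step 2: the blocks.} For $\delta\in\Z^3$, put $|\delta|=(|\delta_0|,|\delta_1|,|\delta_2|)$, and let $x_\delta$ be the monomial of least degree with the given $\delta$. The basic monomials of degree $6$ with this $\delta$ are the $x_\delta U^{r_0}V^{r_1}T^{r_2}$ with
\[
\sum_j(|\delta_j|+2r_j)=6,\qquad|\delta_j|+r_j\leq4.
\]
For two of them, the numerator of $H_{bb'}$ is $Z(|\delta|+r+r')$.

Now let $\delta\neq\delta'$. The relations~\eqref{rel} preserve $\delta$ modulo $\Lambda$, so $H_{bb'}=0$ unless $\delta-\delta'\in\Lambda$. By a \emph{rotation} we mean a power of $(\delta_0,\delta_1,\delta_2)\mapsto(-\delta_1,\delta_0,\delta_2)$. If the vector $\delta-\delta'\in\Lambda$ has a nonzero last entry, or is a rotation of $(5,1,0)$, then $x^{b+\sigma b'}$ is divisible by some $M_i$ and vanishes in $R$. The entries of $\delta-\delta'$ are at most $8$ in absolute value, so the only remaining possibility is a rotation of $(4,6,0)$. Up to rotation and the sign of $\delta_2$, this leaves the five pairs
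\begin{gather*}
\{(2,3,1),(-2,-3,1)\},\quad\{(1,4,1),(-3,-2,1)\},\quad\{(2,2,0),(-2,-4,0)\},\\
\{(1,3,0),(-3,-3,0)\},\quad\{(4,0,0),(-2,4,0)\}.
\end{gather*}
We have $x_0^4x_1^6=-5U^4V$ and $x_0^6x_3^4=-5UV^4$. So the numerator of $H_{bb'}$ is $-5Z((4,1,\delta_2)+r+r')$ for the first four pairs, and $-5Z((1,4,0)+r+r')$ for the last. Each pair forms one block, which we name by its first member, with a star. Every other $\delta$ forms a block by itself.

The exchange of $x_4$ and $x_5$ preserves $H$ and changes the sign of $\delta_2$. The cyclic shift of $x_0,\cdots,x_3$ rotates $\delta$. It preserves $N$, and it preserves $Z$ except for interchanging the values $10$ and $-14$. So we need only consider $\delta_2\geq0$, with either $\delta_0=\delta_1=0$ or $\delta_0>0$, $\delta_1\geq0$. In the latter case we must allow both $10$ and $-14$ for the value of $Z(4,0,2)$.

\emph{Step 3: evaluation.} Table~\ref{t1} gives the numbers~\eqref{n} with relative error less than $10^{-4}$. They can be checked from~\eqref{q} and the series
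\[
\log\Big(\frac{1+2t}{1-2t}\,\gamma(\tfrac12+t)\Big)=2\frac{\Gamma'}{\Gamma}(\tfrac32)\,t-2\sum_{j\geq1}\frac{\zeta(2j+1,\frac32)}{2j+1}t^{2j+1}.
\]
For $|t|\leq\frac12$, the series differs by less than $3\cdot10^{-6}$ from
\[
0.072980\,t-0.276266\,t^3-0.05790\,t^5-0.01725\,t^7-0.0058\,t^9.
\]
To the digits shown, $\gamma_1=4.931237$ and $\lambda=2.492583$.

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
(i,j)&1&U&V&U^2&UV&V^2\\\hline
(0,0)&1&1.3715&1.3715&4&1&4\\
(1,0)&1.1411&2.3251&1.1295&7.7539&1.2905&2.4358\\
(2,0)&1.8738&4.4618&1.4034&15.756&1.6037&2.7839\\
(1,1)&1.1009&1.4925&1.8235&2.8799&1.6152&4.5833\\
(3,0)&3.5038&8.9960&1.7057\\
(2,1)&1.4015&1.7729&2.1519\\
(1,2)&1.7227&1.7932&3.4138\\
(4,0)&6.9078&&1.0553\\
(3,1)&1.6318&0.48606&2.4593\\
(2,2)&2.0788&2.0322&3.9445\\
(1,3)&3.1485&2.2452&6.7890
\end{array}
\]
\[
\begin{array}{c|ccccccc}
(i,j)&(4,1)&(3,2)&(2,3)&(1,4)&(4,2)&(3,3)&(2,4)\\\hline
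n(x_0^ix_1^j)&0.54915&2.2700&3.7180&6.1359&0.72930&3.9690&7.1823
\end{array}
\]
\caption{The value of $n$ on $x_0^ix_1^j$ times the indicated monomial. In addition, $n(U^3)=n(V^3)=15.119$ and $n(U^2V)=n(UV^2)=1.6799$.}\label{t1}
\end{table}

Let $\hat H$ be the matrix formed from the tabulated $n$ and the exact $Z$ and $\eps_j$. Its blocks of size $1$ are
\[
\begin{array}{c|ccccc}
\delta&(4,1,1)&(4,0,2)&(3,1,2)&(2,2,2)&(1,3,2)\\\hline
\hat H&1.180&1.149\text{ or }-1.609&0.973&0.764&0.504\\[6pt]
\delta&(3,0,3)&(2,1,3)&(1,2,3)&(2,0,4)&(1,1,4)\\\hline
\hat H&1.110&0.925&0.752&1.067&0.908
\end{array}
\]
and each of these ten types accounts for $8$ blocks. For example, the entry for $(3,1,2)$ is $2/(1.6318\,\rho)$. The remaining blocks are listed in Table~\ref{t2}. Their sizes, counted with multiplicity, add up to $346=426-80$.

\begin{table}[ht]
\[
\begin{array}{l|cc|rr|rr}
\delta&\text{size}&\text{number}&\det(1-\hat H)&\det(1+\hat H)&\det(1-\hat H)&\det(1+\hat H)\\\hline
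(0,0,4)&2&2&-0.32&5.51&&\\
(2,3,1)^*&2&4&-0.53&1.56&&\\
(1,4,1)^*&2&8&-0.63&1.30&&\\
(1,0,3)&3&8&-1.53&1.52&&\\
(1,1,2)&3&8&-2.43&3.26&&\\
(2,0,2)&3&8&-0.77&6.04&-4.17&-9.34\\
(3,0,1)&3&8&0.36&7.81&1.62&1.72\\
(2,1,1)&3&8&-2.95&1.92&&\\
(1,2,1)&3&8&-1.99&2.45&&\\
(3,1,0)&3&4&-2.25&1.16&&\\
(4,0,0)^*&3&4&0.38&9.92&0.87&-10.87\\
(2,2,0)^*&4&4&-2.18&-1.45&&\\
(1,3,0)^*&4&4&0.31&-1.32&&\\
(1,1,0)&6&4&-4.29&0.01&&\\
(2,0,0)&6&4&18.1&5.6&68.0&-36.2\\
(1,0,1)&6&8&22.6&-2.7&80.0&-27.4\\
(0,0,2)&6&2&5.55&-2.03&&\\
(0,0,0)&10&1&-836&177&&
\end{array}
\]
\caption{The blocks of size at least $2$, with rounded determinants. In the last two columns $Z(4,0,2)$ is replaced by $-14$.}\label{t2}
\end{table}

\emph{Step 4: control of the error.} We have $H=D\hat HD$, where $D$ is diagonal and the entries of $D^2$ are within $10^{-4}$ of $1$. By Ostrowski's theorem~\cite[Theorem 4.5.9]{HJ}, each eigenvalue of a block of $H$ is an eigenvalue of the same block of $\hat H$, times a factor within $10^{-4}$ of $1$. So it suffices that the eigenvalues of $1\pm\hat H$ exceed $2\cdot10^{-4}$ in absolute value. This is clear for the blocks of size $1$.

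Let $B$ be a real symmetric matrix of size $d\geq2$. By the inequality of arithmetic and geometric means, each eigenvalue $\mu$ of $B$ satisfies
\[
|\mu|\geq|\det B|\,\big((d-1)/{\rm tr}\,B^2\big)^{(d-1)/2}.
\]
Summing the squares of the entries, we find that ${\rm tr}\,(1\pm\hat H)^2\leq85$ for the blocks of size at most $6$, and ${\rm tr}\,(1\pm\hat H)^2\leq180$ for the block of size $10$. With one exception, Table~\ref{t2} then gives
\[
|\mu|\geq0.3\,(3/85)^{3/2},\qquad|\mu|\geq2\cdot17^{-5/2},\qquad|\mu|\geq176\cdot20^{-9/2}
\]
for $d\leq4$, $d=6$ and $d=10$, respectively. All three bounds exceed $2\cdot10^{-4}$.

The exception is $1+\hat H$ for $\delta=(1,1,0)$, which we treat directly. Order the monomials as $x_0x_1$ times $U^2,UV,V^2,UT,VT,T^2$, and let $Z$ denote the matrix of numerators. By Table~\ref{t1}, the true diagonal matrix $N$ satisfies
\[
N\geq N'={\rm diag}\,(2.879,\ 1.615,\ 4.582,\ 1.492,\ 1.823,\ 1.747).
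\]
Gaussian elimination on $N'+Z$ gives the pivots
\[
2.879,\quad3.583,\quad2.370,\quad1.859,\quad0.179,\quad0.095,
\]
to three decimals. So $N+Z\geq N'+Z$ is positive definite, and $-1$ is not an eigenvalue of this block of $H$.

Thus $H$ has no eigenvalue $\pm1$. By Proposition~\ref{crit}, the vacuum is nondegenerate. \qed

\end{document}
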